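\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Break-Even Test Scores for Budgeted Stochastic Utility Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the selection of items with independent random values under a budget constraint, when each item is summarized by a single test score. For valuation functions with the extended diminishing returns property, replication test scores are known to guarantee $1/17.8$ of the optimum, and $1/7.3$ when costs are equal. We introduce break-even test scores and raise the guarantee to $3/8$, for arbitrary costs and without a continuity assumption. For a class that contains the total production, top-$r$, CES and success probability functions, we obtain $1/2$, and $k/(2k-1)$ when $k$ items are to be selected. These two ratios are optimal among algorithms that rank items by any score. The ratio $1/2$ does not extend to all functions with extended diminishing returns, for which no ranking algorithm guarantees $0.459$. Our guarantees allow for estimation errors in the scores, and they hold in expectation without evaluating the utility of any set of items.
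\end{abstract}

\section{Introduction}

A firm hiring a team, or a platform commissioning solutions from experts, must commit a budget before it sees how the chosen individuals perform. It is convenient to test each candidate once, record one number, and base the selection on these numbers and the prices. The value of a team is rarely additive, however, and one would like to know how much is lost by ignoring the interactions between its members.

\citet{KR} posed this question for selecting $k$ items when a group is valued by the sum of its $r$ best performances. They found a test score with an approximation ratio of about $1/30$. \citet{SVY} treated all symmetric monotone submodular valuations with an extended diminishing returns property. They scored an item by the expected value of $k$ independent copies of it, the \emph{replication test score}, and proved the ratio $(1-1/e)/(5-1/e)\approx 1/7.3$. \citet{LVY} allowed items to have different costs. Their main theorem gives
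\begin{equation}\label{eq:old}
\frac{(1-\epsilon)(1-1/e)}{(1-\epsilon)(1-1/e)+2\cdot 5.307}
\end{equation}
when the scores are estimated with accuracy $\epsilon$, which is about $1/17.8$ for exact scores. To our knowledge these are the best guarantees known for test score algorithms on this class. The corresponding upper bound, due to \citet{KR}, is $8/9$.

Our goal is to find the best ratio that test scores can achieve. We determine it for a class containing all the standard valuation functions. For the whole class studied by \citet{LVY} we locate it between $0.375$ and $0.459$.

\subsection{Summary of our contributions}

\begin{itemize}
\item We define the \emph{break-even test score}. Informally, an item that costs a fraction $c$ of the budget has score $a$ if it raises a benchmark group of value $(1-c)a$ to expected value $a$. Our algorithm forms two candidate sets from the scores and costs.
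\item Under extended diminishing returns we replace \eqref{eq:old} by $\frac38(1-\epsilon)(1-\delta)$, where $\delta$ is the accuracy to which an ordinary knapsack problem is solved (Theorem~\ref{thm:general}). No sharper analysis of the algorithm of \citet{LVY} can give $3/8$ (Proposition~\ref{prop:replication}).
\item Under a convexity condition that holds for the total production, top-$r$, CES and success probability functions, the constant is $1/2$. For a cardinality constraint it is $k/(2k-1)$ (Theorem~\ref{thm:convex}).
\item We prove that $1/2$ and $k/(2k-1)$ are optimal among ranking algorithms, and that $1/2$ is unattainable under extended diminishing returns alone. If that property is dropped too, no constant is attainable (Theorem~\ref{thm:limits}).
\end{itemize}

\subsection{Related work}

Algorithms with more information can do better. With a value oracle, a monotone submodular function can be maximized under a knapsack constraint within a factor $1-1/e$ \citep{Svi}. With explicit distributions there are approximation schemes for the expected maximum \citep{MNPR,SS} and for the top-$r$ function \citep{Liu}. \citet{VW} summarize each item by a discretized distribution instead of a number.

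The closest result outside the test score framework is a $1/2$-approximation for the top-$r$ function by \citet{Liu}. It searches for a threshold $T$, common to all items, at which the largest feasible sum of the surpluses $\E[(X_i-T)_+]$ equals $rT$. This threshold depends on the whole instance, and the items are evaluated again at each trial value. Our scores are computed once, for each item in isolation.

Several ingredients of our analysis are known. Bounding a maximum by a threshold plus surpluses is standard in prophet inequalities \citep{SC}, and an index defined by a surplus equation is familiar from \citet{Wei}. Bounding the utility through a fictitious benchmark group is the method of \citet{SVY} and \citet{LVY}. The differential inequality in Lemma~\ref{lem:affine} adapts the continuous greedy analysis of \citet{CCPV}.

\section{Problem formulation}

\subsection{Budgeted stochastic utility maximization}

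A \emph{group} is a finite multiset of nonnegative reals, and $x\cup w$ denotes multiset union. A valuation function $f$ assigns a nonnegative value to every group, and zero entries do not affect this value. We write $f(x\mid w)=f(x\cup w)-f(w)$ and identify a number $z$ with the group $\{z\}$. All functions are taken to be Borel measurable.

The items $i\in\Omega=\{1,\dots,n\}$ have independent values $X_i\sim P_i$ with $\E[f(X_i)]<\infty$, and costs $0<c_i\le B$. With $X_S$ the group of values of the items in $S$, the problem is to
\[
\text{maximize } u(S)=\E[f(X_S)]\quad\text{subject to}\quad c(S)=\sum_{i\in S}c_i\le B .
\]
Let $\OPT$ be an optimal set. We rescale the costs so that $B=1$. We also assume $f(\emptyset)=0$, because a ratio proved for $f-f(\emptyset)$ holds for $f$.

\subsection{Function classes}

\citet{LVY} impose the following four conditions.
\begin{description}
\item[(C1)] $f$ is permutation invariant. This is built into our notation.
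\item[(C2)] $f$ is monotone, and $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$ for vectors $x,y$ of equal length.
\item[(C3)] (Extended diminishing returns.) For each $v$ in the range of $f$ there is a \emph{benchmark group} $y_v$ with $f(y_v)=v$ such that $f(z\mid y_v)\le f(z\mid w)$ for all $z\ge0$ and all groups $w$ with $f(w)\le v$.
\item[(C4)] $f$ is continuous.
\end{description}
We assume (C1) and (C2) throughout. They imply $0\le f(x\mid w\cup w')\le f(x\mid w)$ for all groups $x,w,w'$. Our guarantees do not need (C4). The sharp guarantee uses the following condition in place of (C3).
\begin{description}
\item[(C5)] (Convex diminishing returns.) There is a function $M(v,x)\ge 0$ of a level $v\ge0$ and a group $x$ such that, for all $v$, $x$ and $w$,
\begin{enumerate}
\item[(a)] $M(v,x)$ is convex and nonincreasing in $v$, and $v+M(v,x)$ is nondecreasing in $v$;
\item[(b)] $f(x\mid w)\ge M(f(w),x)$;
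\item[(c)] $f(x\cup w)\le v+M(v,x)+\sum_{z\in w}M(v,z)$.
\end{enumerate}
\end{description}

\subsection{Examples of functions with convex diminishing returns}

All four families of examples in \citet{LVY} satisfy (C5). In each case below, part (a) can be read off from the formula for $M$.

\paragraph{(1) Total production and CES.} Let $f(x)=g(\sigma(x))$ with $\sigma(x)=\sum_{z\in x}\phi(z)$, where $g$ is concave and both $g$ and $\phi$ are nondecreasing and vanish at $0$. Total production is the case $\phi(z)=z$. The CES function with $r\ge1$ is the case $\phi(z)=z^r$, $g(s)=s^{1/r}$. Take
\[
M(v,x)=\sup\Big\{\frac{\sigma(x)}{b}\,(g(b)-v)_+ :\ b\ge\sigma(x),\ b>0\Big\}.
\]
For each admissible $b$, concavity and monotonicity give
\[
f(x\mid w)\ge\frac{\sigma(x)}{b}\big(g(\sigma(w)+b)-g(\sigma(w))\big)\ge\frac{\sigma(x)}{b}\,(g(b)-f(w))_+,
\]
which is (b). Part (c) is trivial if $\sigma(x\cup w)=0$. Otherwise it follows by choosing $b=\sigma(x\cup w)$ in every term.

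\paragraph{(2) Top-$r$.} Let $f(x)=\sum_{j\le r}x_{(j)}$ be the sum of the $r$ largest entries, padding with zeros. The case $r=1$ is the \emph{best-shot} function. Take $M(v,x)=\sum_{j\le r}(x_{(j)}-v/r)_+$. For (b), suppose that $l$ of these terms are positive at $v=f(w)$. The $l$ largest entries of $x$ and the $r-l$ largest entries of $w$ then sum to at least $f(w)+M(f(w),x)$. For (c), apply $z\le v/r+(z-v/r)_+$ to the $r$ largest entries of $x\cup w$.

\paragraph{(3) Success probability.} Let $f(x)=1-\prod_{z\in x}(1-\pi(z))$, where $\pi$ is nondecreasing with values in $[0,1]$ and $\pi(0)=0$. Take $M(v,x)=(1-v)_+f(x)$. Then (b) is an equality. Since $f\le1$ we have $f\le v+(1-v)_+f$, and subadditivity gives (c).

\subsection{Test score based algorithms}

A \emph{test score} is a real number determined by $f$, $P_i$, $c_i$ and $B$. A test score algorithm builds its solution from the scores, the costs and the budget. Like \citet{LVY}, we let it return the better of two candidate sets. Our results also hold in expectation when this comparison is replaced by a coin toss.

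An upper bound on such algorithms needs some restriction, because one real number can encode an entire distribution. Order the items by decreasing score, breaking ties by index. We call an algorithm a \emph{ranking algorithm} if, whenever it selects $j$ items of one cost, they are among the first $j+1$ items of that cost in this order. It may otherwise use randomization, unlimited time and unlimited access to $u$. The algorithms of \citet{KR}, \citet{SVY} and \citet{LVY} are ranking algorithms, and so is ours. The slack of one position accommodates the second candidate set of \citet{LVY}, which can pass over one item.

\section{A test score algorithm and approximation guarantees}

\subsection{Break-even test scores}

A \emph{gain function} for $f$ is a function $m(v,z)\ge0$ of $v,z\ge 0$ such that
\begin{description}
\item[(G1)] $m(v,z)$ is nonincreasing in $v$, and $v+m(v,z)$ is nondecreasing in $v$;
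\item[(G2)] $f(z\mid w)\ge m(f(w),z)$ for every group $w$;
\item[(G3)] $f(x)\le v+\sum_{z\in x}m(v,z)$ for every group $x$ and every $v\ge0$.
\end{description}
Under (C5), the restriction of $M$ to single values is a gain function. Under (C3) we use the following one.

\begin{lemma}\label{lem:gain}
If $f$ satisfies (C1)--(C3), then
\begin{equation}\label{eq:gain}
m(v,z)=\inf_w\big\{f(z\mid w)+(f(w)-v)_+\big\}
\end{equation}
is a gain function. If (C4) also holds, then $m(v,z)=f(z\mid y_v)$ for all $v$ in the range of $f$.
\end{lemma}

Let $h_i(v)=\E[m(v,X_i)]$. This function is finite, continuous and nonincreasing. The \emph{break-even test score} $a_i$ of item $i$ is the unique nonnegative solution of
\begin{equation}\label{eq:score}
h_i\big((1-c_i)a_i\big)=c_ia_i .
\end{equation}
For a linear valuation, $a_i=\E[X_i]/c_i$ is the usual knapsack density. For the best-shot function, $a_i$ solves $\E[\max\{X_i,(1-c_i)a_i\}]=a_i$. Computing the score is a one-dimensional root-finding problem. Unlike the replication score, it requires knowledge of $m$ or of the benchmark groups.

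\subsection{The algorithm}

The algorithm receives estimates $\hat a_i$ that satisfy
\begin{equation}\label{eq:noise}
(1-\epsilon)a_i\le \hat a_i\le a_i\qquad\text{for all } i\in\Omega
\end{equation}
for some $\epsilon\in[0,1)$. A common rescaling of the estimates has no effect on the guarantees, so two-sided relative errors are covered. (\citet{LVY} measure $\epsilon$ by the accuracy of the top of the ranking instead.)

\begin{algorithm}[h]
\caption{Break-even test score algorithm}\label{alg}
\begin{algorithmic}
\Require Items ordered by decreasing $\hat a_i$, their costs, and a tolerance $\delta\in[0,1)$.
\State Scan the items in order and put each one into $S^*$ if it still fits in the budget.
\State Find a feasible set $S^{**}$ that maximizes $\sum_{i\in S^{**}}c_i\hat a_i$ within a factor $1-\delta$.
\State For each cost value, replace the items of that cost in $S^{**}$ by equally many of the highest-ranked items of that cost.
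\State Return the better of $S^*$ and $S^{**}$.
\end{algorithmic}
\end{algorithm}

The second step is a deterministic knapsack problem. For $\delta>0$ it can be solved in time polynomial in the input size and $1/\delta$ \citep{IK}. The third step keeps the total cost and does not decrease the knapsack objective.

\subsection{Approximation guarantees}

\begin{theorem}\label{thm:general}
Assume that $f$ satisfies (C1)--(C3), and define the scores by \eqref{eq:gain} and \eqref{eq:score}. Then the output $A$ of Algorithm~\ref{alg} satisfies
\[
u(A)\ \ge\ \tfrac{13}{24}\,u(S^*)+\tfrac{11}{24}\,u(S^{**})\ \ge\ \tfrac38\,(1-\epsilon)(1-\delta)\,u(\OPT).
\]
\end{theorem}

The middle expression is the expected utility of returning $S^*$ with probability $13/24$ and $S^{**}$ otherwise. This rule never evaluates $u$.

The proof compares $u$ with the additive function $p(S)=\sum_{i\in S}c_ia_i$. We show that $u(S)\ge\frac9{11}p(S)$ for every feasible $S$, and that with exact scores
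\[
u(\OPT)\le\tfrac{13}{9}\,u(S^*)+p(\OPT).
\]
The set $S^{**}$ then pays for the term $p(\OPT)$. Both inequalities rely on the factor $1-c_i$ in \eqref{eq:score}. Because of this factor, an item rejected by the greedy scan has been tested against a benchmark worth at most $p(S^*)$, whatever its cost.

\subsection{A tight guarantee under convex diminishing returns}

Under (C5), both inequalities hold with constant $1$.

\begin{theorem}\label{thm:convex}
Assume that $f$ satisfies (C1), (C2) and (C5), and define the scores by \eqref{eq:score} with $m(v,z)=M(v,z)$. Then the output $A$ of Algorithm~\ref{alg} satisfies
\[
u(A)\ \ge\ \tfrac12\,u(S^*)+\tfrac12\,u(S^{**})\ \ge\ \tfrac12\,(1-\epsilon)(1-\delta)\,u(\OPT).
\]
If all costs equal $1/k$ for an integer $k$ and $\epsilon=0$, then the set $S^*$ of the $k$ highest-scoring items satisfies $u(S^*)\ge\frac{k}{2k-1}\,u(\OPT)$.
\end{theorem}

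Both theorems are proved in Appendix~\ref{app:guarantees}.

\section{Limits of test score algorithms}

The next theorem applies to every choice of scores.

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item[(i)] For the best-shot function with all costs equal to $1/k$, no ranking algorithm guarantees a ratio larger than $k/(2k-1)$.
\item[(ii)] There is a function satisfying (C1)--(C4) for which no ranking algorithm guarantees the ratio $0.459$.
\item[(iii)] For every $\gamma>0$ there is a function satisfying (C1), (C2) and (C4) for which no ranking algorithm guarantees the ratio $\gamma$, even when all costs are equal.
\end{enumerate}
\end{theorem}

By part (i), both constants in Theorem~\ref{thm:convex} are optimal. In particular, the best ratio of a test for the expected maximum of $k$ items is exactly $k/(2k-1)$. Part (ii) shows that Theorem~\ref{thm:general} cannot be improved to $1/2$, and part (iii) shows that its hypothesis (C3) cannot be omitted.

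The improvement in Theorem~\ref{thm:general} also required a change of algorithm.

\begin{proposition}\label{prop:replication}
With exact replication test scores and the best-shot function, the greedy algorithm of \citet{LVY} has worst-case ratio at most $42/113<3/8$.
\end{proposition}

The proofs are in Appendix~\ref{app:limits}.

\section{Conclusion and future work}

Break-even test scores achieve the best ratio available to ranking algorithms on a class that includes the standard valuation functions, under both budget and cardinality constraints. For the whole class defined by (C1)--(C4), we showed that the best ratio lies between $3/8$ and $0.459$. We have not determined its exact value, and we do not claim that either bound is tight. It would also be useful to have sample size bounds for \eqref{eq:noise} and a streaming version of Algorithm~\ref{alg}, both of which \citet{LVY} provide for replication scores.

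\appendix

\section{Approximation guarantees}\label{app:guarantees}

We state two lemmas, deduce Theorems~\ref{thm:general} and~\ref{thm:convex} from them, and then prove the lemmas.

\subsection{Sketching the utility by test scores}

Write
\[
p_i=c_ia_i,\qquad \theta_i=(1-c_i)a_i,\qquad p(S)=\sum_{i\in S}p_i,
\]
so that $h_i(\theta_i)=p_i$. By the \emph{general case} we mean the setting of Theorem~\ref{thm:general}, and there we put $(\kappa,\rho)=(9/11,13/9)$. By the \emph{convex case} we mean the setting of Theorem~\ref{thm:convex}, and there we put $(\kappa,\rho)=(1,1)$. In both cases $\rho\kappa\ge1$.

\begin{lemma}\label{lem:lower}
Every feasible set $S$ satisfies $u(S)\ge\kappa\,p(S)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $S$ be feasible, let $O\subseteq\Omega$, and let $t\ge0$ satisfy $\theta_i\le t$ for all $i\in O\setminus S$. Then
\[
u(O)\le\rho\,u(S)+\big(t-p(S\setminus O)\big)_++p(O\setminus S).
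\]
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:convex}}

Write $O=\OPT$. When the scan rejects an item $i$, the items already accepted cost more than $1-c_i$, and their estimated scores are at least $\hat a_i$. By \eqref{eq:noise},
\[
p(S^*)\ge\sum_{j\in S^*}c_j\hat a_j\ge(1-c_i)\hat a_i\ge(1-\epsilon)\theta_i .
\]
Hence Lemma~\ref{lem:upper} applies with $S=S^*$ and $t=p(S^*)/(1-\epsilon)$. Since $t-p(S^*\setminus O)=\epsilon t+p(S^*\cap O)\ge0$, it gives
\[
u(O)\le\rho\,u(S^*)+\epsilon t+p(O).
\]
By Lemma~\ref{lem:lower} and $\rho\kappa\ge1$, we have $\epsilon t\le\frac{\epsilon}{1-\epsilon}\,\rho\,u(S^*)$. By \eqref{eq:noise}, the choice of $S^{**}$ and Lemma~\ref{lem:lower},
\[
(1-\epsilon)(1-\delta)\,p(O)\le(1-\delta)\sum_{i\in O}c_i\hat a_i\le p(S^{**})\le u(S^{**})/\kappa .
\]
Therefore
\[
(1-\epsilon)(1-\delta)\,u(O)\le\rho\,u(S^*)+u(S^{**})/\kappa .
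\]
Dividing by $\rho+1/\kappa$, which is $8/3$ in the general case and $2$ in the convex case, proves Theorem~\ref{thm:general} and the first part of Theorem~\ref{thm:convex}.

For the second part we may assume $n>k$. Let $p_0=\min_{i\in S^*}p_i$ and $t=(k-1)p_0$. Every $i\notin S^*$ has $p_i\le p_0$ and $\theta_i=(k-1)p_i\le t$. Lemma~\ref{lem:lower} gives $u(S^*)\ge kp_0$. Let $j=|S^*\setminus O|$, so that $|O\setminus S^*|\le j$. If $j\le k-1$, then Lemma~\ref{lem:upper} gives
\[
u(O)\le u(S^*)+(k-1-j)p_0+jp_0\le\frac{2k-1}{k}\,u(S^*).
\]
If $j=k$, then $O$ and $S^*$ are disjoint, and (G3) gives
\[
u(O)\le t+\sum_{i\in O}h_i(t)\le(2k-1)p_0\le\frac{2k-1}{k}\,u(S^*).\qquad\square
\]

\subsection{Proofs of lemmas}

\subsubsection{Proof of Lemma~\ref{lem:gain}}

The expression in braces in \eqref{eq:gain} is nonnegative, is nondecreasing in $z$, and has the two monotonicity properties in (G1). The infimum inherits all of these. Property (G2) is immediate.

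For (G3), let $x=\{z_1,\dots,z_l\}$ be nonempty and let $w_1,\dots,w_l$ be arbitrary groups. Put $v'=\max_jf(w_j)$. By (C2) and (C3),
\[
f(x)\le f(y_{v'}\cup x)\le v'+\sum_jf(z_j\mid y_{v'})\le v+\sum_j\big[(f(w_j)-v)_++f(z_j\mid w_j)\big].
\]
Taking the infimum over each $w_j$ proves (G3).

Finally assume (C4), and let $v$ be in the range of $f$. If $f(w)>v$, scale the entries of $w$ down to obtain a group $w'$ with $f(w')=v$. The expression in braces equals $f(w\cup z)-v$, which is at least $f(z\mid w')$. So the infimum may be restricted to groups with $f(w)\le v$, and by (C3) it is attained at $y_v$. \hfill$\square$

\subsubsection{Proof of Lemmas~\ref{lem:lower} and~\ref{lem:upper} in the convex case}

Let $R$ and $Q$ be disjoint sets of items, and put $h_Q(v)=\E[M(v,X_Q)]$. By independence, (C5)(b) and Jensen's inequality, $u(R\cup Q)\ge u(R)+h_Q(u(R))$. By (C5)(a), it follows that
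\begin{equation}\label{eq:jensen}
u(R\cup Q)\ge s+h_Q(t)\qquad\text{whenever }0\le s\le\min\{u(R),t\}.
\end{equation}

We prove Lemma~\ref{lem:lower} by induction on $|S|$, the empty set being trivial. Let $i$ have the highest score in $S$, and let $R=S\setminus\{i\}$. Then $p(R)\le c(R)a_i\le\theta_i$, and $p(R)\le u(R)$ by induction. Applying \eqref{eq:jensen} with $Q=\{i\}$, $s=p(R)$ and $t=\theta_i$ gives $u(S)\ge p(R)+p_i$.

For Lemma~\ref{lem:upper}, let $Q=S\cap O$, $R=S\setminus O$ and $s=\min\{p(R),t\}$. By Lemma~\ref{lem:lower} and \eqref{eq:jensen}, $h_Q(t)\le u(S)-s$. Also $h_i(t)\le p_i$ for $i\in O\setminus S$. So (C5)(c) gives
\[
u(O)\le t+h_Q(t)+p(O\setminus S)\le u(S)+(t-s)+p(O\setminus S).\qquad\square
\]

\subsubsection{Proof of Lemma~\ref{lem:lower} in the general case}

Without convexity Jensen's inequality is unavailable, and we use a moment bound instead.

\begin{lemma}\label{lem:moment}
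Let $c_i\in(0,1)$ satisfy $\sum_ic_i\le1$. Let $C_i$ be finitely many independent random variables in $[0,1)$ with $\E[C_i/(1-C_i)]\le c_i/(1-c_i)$. Then $C=\sum_iC_i$ satisfies $\E[\min\{1,C\}]\ge\frac9{11}\,\E[C]$.
\end{lemma}

\begin{proof}
Let $\mu_i=\E[C_i]$ and $\mu=\E[C]$, and discard the variables with $\mu_i=0$. Jensen's inequality gives $\mu_i\le c_i$. Thus $\xi_i=\mu_i/c_i$ lies in $(0,1]$, and $\mu\le1$.

By the Cauchy--Schwarz inequality, $\mu_i^2\le\E[C_i(1-C_i)]\,c_i/(1-c_i)$. This rearranges to $\Var(C_i)\le\mu_i-\mu_i^2/c_i$. A second application gives $\sum_i\mu_i^2/c_i\ge\mu^2$, and so
\[
\Var(C)\le\mu-\mu^2\le\tfrac14 .
\]

For $b\ge\frac12$, $y\ge0$ and $0<z\le1$ we have
\begin{equation}\label{eq:elem}
(b+y-z)^2\le b^2+2by\,(y/z-1),
\end{equation}
because the right side minus the left side equals $(y-z)^2(2b/z-1)$. Define
\[
b_i=\max\{\tfrac56+\mu-\xi_i,\ \tfrac12\},\qquad y_i=\tfrac56+\mu-\mu_i-b_i .
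\]
Then $0\le y_i\le\xi_i-\mu_i=\mu_i(1-c_i)/c_i$. Given $C_i$, the variable $C-\frac16$ has mean $b_i+y_i-(1-C_i)$ and variance at most $\frac14$. Using \eqref{eq:elem} with $z=1-C_i$,
\[
\E\big[C_i(C-\tfrac16)^2\big]\le\mu_i(\tfrac14+b_i^2)+2b_iy_i\Big(y_i\,\E\Big[\frac{C_i}{1-C_i}\Big]-\mu_i\Big)\le\mu_i(\tfrac14+b_i^2).
\]
Next we claim that
\[
b_i^2\le\tfrac{25}{36}+\tfrac53\,\mu\,(\mu/\xi_i-1).
\]
If $b_i>\frac12$, this is \eqref{eq:elem} with $(b,y,z)=(\frac56,\mu,\xi_i)$. If $b_i=\frac12$, it holds because the right side is at least $\frac{25}{36}-\frac53\mu(1-\mu)\ge\frac{10}{36}$. Since $\sum_i\mu_i(\mu/\xi_i-1)=\mu(\sum_ic_i-1)\le0$, summing over $i$ yields
\[
\E\big[C(C-\tfrac16)^2\big]\le\big(\tfrac14+\tfrac{25}{36}\big)\mu=\tfrac{17}{18}\,\mu .
\]

The function $\psi(s)=s(s-\frac16)^2-\frac{21}4(s-1)$ has $\psi(\frac32)=\frac1{24}$, $\psi'(\frac32)=\frac{19}{36}$ and $\psi''\ge5$ on $[1,\infty)$. On that interval, therefore, $\psi\ge\frac1{24}-\frac1{10}(\frac{19}{36})^2>0$. Hence $(s-1)_+\le\frac4{21}s(s-\frac16)^2$ for all $s\ge0$, and
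\[
\E[(C-1)_+]\le\tfrac4{21}\cdot\tfrac{17}{18}\,\mu=\tfrac{34}{189}\,\mu\le\tfrac2{11}\,\mu .\qedhere
\]
\end{proof}

We now prove Lemma~\ref{lem:lower}. By monotonicity we may remove the items with $a_i=0$ from $S$. If some remaining item has $c_i=1$, then $S=\{i\}$, and $u(S)\ge h_i(0)=p_i$ by (G2). So assume that $\theta_i>0$ for all $i\in S$. Define
\[
Z_i=m(\theta_i,X_i),\qquad D_i=\theta_i+Z_i,\qquad C_i(s)=\frac{Z_i}{D_i}\,\mathbf 1\{D_i>s\},
\]
and note that $\int_0^\infty C_i(s)\,ds=Z_i$. We claim that for every realization,
\begin{equation}\label{eq:layer}
f(X_S)\ge\int_0^\infty\min\Big\{1,\sum_{i\in S}C_i(s)\Big\}\,ds .
\end{equation}
Fix a realization and number the items so that $D_1\le D_2\le\cdots$. Let $V_j$ and $I_j$ be the left and right sides of \eqref{eq:layer} for the first $j$ items, with $V_0=I_0=0$. By (G2), $V_j\ge V_{j-1}+m(V_{j-1},X_j)$. By (G1), this is at least $V_{j-1}+Z_j$ if $V_{j-1}\le\theta_j$, and at least $D_j$ otherwise. On the other hand $I_j\le I_{j-1}+Z_j$, and $I_j\le D_j$ because the integrand is at most $1$ and vanishes beyond $D_j$. Induction gives $V_j\ge I_j$, which proves \eqref{eq:layer}.

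For fixed $s$, the variables $C_i(s)$ are independent and
\[
\E\Big[\frac{C_i(s)}{1-C_i(s)}\Big]\le\frac{\E[Z_i]}{\theta_i}=\frac{p_i}{\theta_i}=\frac{c_i}{1-c_i}.
\]
Take expectations in \eqref{eq:layer} and apply Lemma~\ref{lem:moment} for each $s$. This gives $u(S)\ge\frac9{11}\sum_{i\in S}\E[Z_i]=\frac9{11}\,p(S)$. \hfill$\square$

\subsubsection{Proof of Lemma~\ref{lem:upper} in the general case}

Fix $t\ge0$. For a group $x$, define
\[
H_x(v)=\sum_{z\in x}m(v,z),\qquad U(x)=\min\Big\{t+f(x),\ \inf_{v\ge t}\big(v+H_x(v)\big)\Big\}\ge t .
\]
For every group $w$ we have
\begin{equation}\label{eq:U}
f(x\cup w)\le U(x)+\sum_{z\in w}m(t,z).
\end{equation}
For the first term of the minimum, this follows from $f(x\cup w)\le f(x)+f(w)$ and (G3). For the second, it follows from (G3) and (G1). The next lemma supplies a lower bound in terms of the same quantity. The bound is affine in $f(w)$, so it can be averaged over $w$ without loss.

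\begin{lemma}\label{lem:affine}
For every group $x$ there is a nondecreasing affine function $\ell$ such that $f(w\cup x)\ge\ell(f(w))$ for all groups $w$, and
\[
\tfrac{13}9\,\ell\big(\tfrac9{11}s\big)\ge U(x)-t+s\qquad\text{for all }s\in[0,t].
\]
\end{lemma}

\begin{proof}
If $U(x)=0$, take $\ell=0$. Otherwise choose the unit of value so that $U(x)=1$, and let $\alpha=1-t$. Since $\ell$ is to be affine, the displayed condition reduces to its two endpoints,
\begin{equation}\label{eq:ends}
\ell(0)\ge\tfrac9{13}\,\alpha\qquad\text{and}\qquad 1-\ell\big(\tfrac9{11}t\big)\le\tfrac4{13}.
\end{equation}
The definition of $U(x)$ gives $f(x)\ge\alpha$ and $H_x(v)\ge1-v$ for $v\ge t$. As $H_x$ is nonincreasing, we get $H_x(v)\ge\eta(v):=\min\{\alpha,1-v\}$ for all $v\ge0$.

Fix a group $w$, and put $v=f(w)$, $G=f(x\mid w)$ and $y=1-v\le1$. Let $x_\lambda$ contain each entry of $x$ independently with probability $\lambda$. The polynomial $\psi(\lambda)=\E[f(x_\lambda\mid w)]$ has $\psi(0)=0$ and $\psi(1)=G$. By (G2) and (G1),
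\[
\psi'(\lambda)=\sum_{z\in x}\E\big[f\big(z\mid w\cup(x_\lambda\setminus z)\big)\big]\ge\E\big[H_x(f(w\cup x_\lambda))\big]\ge\E\big[\eta(f(w\cup x_\lambda))\big].
\]
The value $f(w\cup x_\lambda)$ lies in $[v,v+G]$, and on this interval the concave function $\eta$ lies above its chord. The chord has slope $-\sigma$, where $\sigma\in[0,1]$ and $\sigma G=\eta(v)-\eta(v+G)$; if $G=0$ we take $\sigma=0$. Hence $\psi'\ge\eta(v)-\sigma\psi$. Integrating gives
\[
\eta(v)\le G\,\frac{\sigma}{1-e^{-\sigma}}\le G\big(1+\tfrac35\sigma\big),
\]
where the fraction is read as $1$ at $\sigma=0$. The last step uses $\frac{\sigma}{1-e^{-\sigma}}=\frac\sigma2+\frac\sigma2\coth\frac\sigma2\le1+\frac\sigma2+\frac{\sigma^2}{12}$. Thus
\[
G\ge\tfrac25\,\eta(v)+\tfrac35\,\eta(v+G).
\]
If $\eta(v+G)=\alpha$, then $\eta(v)=\alpha$ and $G\ge\alpha$. Otherwise $\eta(v+G)=y-G$, and $\frac85G\ge\frac25\min\{\alpha,y\}+\frac35y$. In either case,
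\begin{equation}\label{eq:G}
G\ge\min\big\{\alpha,\ \tfrac14\alpha+\tfrac38y,\ \tfrac58y\big\}.
\end{equation}
Also $f(w\cup x)\ge f(x)\ge\alpha$, which means that $G\ge y-t$.

\emph{Case 1: $t\le4/13$.} The constant function $\ell=\alpha$ is a valid lower bound and satisfies \eqref{eq:ends}.

In the other two cases we take $\ell(v)=v+b(1-v)$ for some $b\in[0,1]$. We must check \eqref{eq:ends} and show that $G\ge by$. For the latter we may assume $y>0$.

\emph{Case 2: $t\ge1/2$.} Let $b=\alpha\le\frac12$. Then $by\le\alpha$ and $by\le\frac58y$. Also $b-\frac38\le\frac14\alpha$, so $by\le\frac14\alpha+\frac38y$. By \eqref{eq:G}, $G\ge by$. For \eqref{eq:ends}, we have $\ell(0)=\alpha$ and
\[
1-\ell\big(\tfrac9{11}t\big)=t\big(1-\tfrac9{11}t\big)\le\tfrac{11}{36}<\tfrac4{13}.
\]

\emph{Case 3: $4/13<t<1/2$.} Let $b=(2+t)/(2+6t)$, which lies in $(\frac12,\frac35)$. If $y\ge(2+6t)/5$, then $(1-b)y\ge t$, and so $G\ge y-t\ge by$. If $y<(2+6t)/5$, then
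\[
by\le\frac{2+t}5\le\alpha,\qquad \big(b-\tfrac38\big)y\le\frac{1-t}4=\frac\alpha4,\qquad by\le\tfrac58y,
\]
and \eqref{eq:G} gives $G\ge by$. For \eqref{eq:ends}, we have $\ell(0)=b>\frac12>(\frac9{13})^2\ge\frac9{13}\alpha$. The second condition reads
\[
\frac{5t}{2+6t}\Big(1-\frac{9t}{11}\Big)\le\frac4{13},\qquad\text{that is,}\qquad 585t^2-451t+88\ge0 .
\]
It holds because the discriminant is $203401-205920<0$.
\end{proof}

To prove Lemma~\ref{lem:upper}, let $Q=S\cap O$, $R=S\setminus O$ and $s=\min\{p(R),t\}$. By Lemma~\ref{lem:lower}, $u(R)\ge\frac9{11}s$. For each fixed group $x$, Lemma~\ref{lem:affine} gives
\[
\tfrac{13}9\,\E[f(X_R\cup x)]\ge\tfrac{13}9\,\ell(u(R))\ge U(x)-t+s .
\]
Since $X_Q$ is independent of $X_R$, averaging over $x=X_Q$ yields $\E[U(X_Q)]\le\frac{13}9u(S)+t-s$. Finally, $h_i(t)\le p_i$ for $i\in O\setminus S$, so \eqref{eq:U} gives
\[
u(O)\le\E[U(X_Q)]+p(O\setminus S)\le\tfrac{13}9\,u(S)+(t-s)+p(O\setminus S).\qquad\square
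\]

\section{Upper bounds}\label{app:limits}

Throughout, $N$ is a large integer. A \emph{lottery of mean $\mu$} takes the value $N$ with probability $\mu/N$ and is $0$ otherwise. Items with the same distribution and cost form a \emph{type}, and they receive the same score. We number the items of each type consecutively, so that ties do not interleave types.

To verify (C2) we use the following criterion of \citet{Top}: a function on $\mathbb R_+^d$ is submodular if its increase from raising one coordinate is nonincreasing in the other coordinates.

\subsection{Proof of Theorem~\ref{thm:limits}(i)}

Take $k+1$ items of constant value $1$ and $k+1$ lotteries of mean $1/k$. The first $k+1$ items in the ranking are of one type. A ranking algorithm therefore returns at most $k$ items of one type, and its utility is at most $1$. The utility of one constant item together with $k-1$ lotteries tends to $1+(k-1)/k$ as $N\to\infty$. \hfill$\square$

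\subsection{Proof of Theorem~\ref{thm:limits}(ii)}

\paragraph{The valuation function.} Split each value as $z=\phi_1(z)+\phi_2(z)+\phi_3(z)$, where
\[
\phi_1(z)=\min\{z,\tfrac1N\},\qquad\phi_2(z)=\min\{(z-\tfrac1N)_+,3\},\qquad\phi_3(z)=(z-3-\tfrac1N)_+ .
\]
With $\sigma_j(x)=\sum_{z\in x}\phi_j(z)$, define
\[
f(x)=\min\big\{\min\{\sigma_1(x),1\}+\sigma_2(x),\ 4\big\}+\sigma_3(x).
\]
This function is permutation invariant, monotone and continuous. Consider the two slacks
\[
\beta_1(x)=(1-\sigma_1(x))_+,\qquad\beta_2(x)=4-f(x)+\sigma_3(x),
\]
both of which are nonincreasing in $x$. Suppose that raising one entry of $x$ increases each $\sigma_j$ by $\Delta_j$. Then $f$ increases by
\begin{equation}\label{eq:inc}
\min\big\{\min\{\Delta_1,\beta_1(x)\}+\Delta_2,\ \beta_2(x)\big\}+\Delta_3 .
\end{equation}
This is nonincreasing in the other entries, so (C2) holds.

If $f(x)\le v$, then $\beta_1(x)\ge(1-v)_+$ and $\beta_2(x)\ge(4-v)_+$. For $v\le1$, let $y_v$ consist of $N$ copies of $v/N$. For $v>1$, let it consist of $N$ copies of $1/N$ and one entry $v-1+1/N$. Then $f(y_v)=v$, and $y_v$ attains both lower bounds on the slacks. By \eqref{eq:inc}, (C3) holds.

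Formula \eqref{eq:inc} also shows that adding a lottery of mean $\mu$ to any set raises its utility by between $(1-4/N)\mu$ and $\mu$.

\paragraph{The instances.} Let $k=N^2$ and $q=1-e^{-1/2}$. We use four types of \emph{cheap} items, each of cost $1/k$:
\begin{itemize}
\item type $\mathsf D$ has constant value $1/N$;
\item type $\mathsf H$ has constant value $3+1/N$;
\item type $\mathsf R$ has value $3+1/N$ with probability $1/(2k)$, and $0$ otherwise;
\item type $\mathsf L$ is a lottery of mean $10/k$.
\end{itemize}
Fix any scores for these types. All error terms below tend to $0$ as $N\to\infty$ and do not depend on the algorithm.

\emph{Case 1: another type scores at least as high as $\mathsf L$.} List $k+1$ items of that type, followed by $k$ items of type $\mathsf L$. The algorithm selects no item of type $\mathsf L$, so its utility is at most $4$. The $k$ lotteries have utility $10-o(1)$.

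\emph{Case 2: $\mathsf D$ scores at least as high as $\mathsf R$.} List $k+1$ items of type $\mathsf D$, followed by $k$ items of type $\mathsf R$. The algorithm's utility is at most $1$. A set of $N$ items of type $\mathsf D$ and $k-N$ items of type $\mathsf R$ has utility $1+3q-o(1)$.

\emph{Case 3: $\mathsf L$ has the strictly highest score, and $\mathsf R$ scores higher than $\mathsf D$.} Take $N+2$ items of type $\mathsf L$, one of type $\mathsf H$, $k+1$ of type $\mathsf R$ and $N$ of type $\mathsf D$. Add one \emph{expensive} item, a lottery of mean $3+q$ and cost $1-(N+1)/k$. The expensive item, the item of type $\mathsf H$ and the $N$ items of type $\mathsf D$ form a feasible set of utility $7+q-o(1)$.

The items of type $\mathsf L$ contribute at most $10(N+2)/k=o(1)$ to any set. If the algorithm selects the expensive item, it selects at most $N+1$ cheap items. These must all be of type $\mathsf L$, so its utility is at most $3+q+o(1)$. Otherwise it selects no item of type $\mathsf D$, since $k+1$ items of type $\mathsf R$ rank higher. The items of types $\mathsf H$ and $\mathsf R$ together are worth $3+1/N$ if all those of type $\mathsf R$ are zero, which has probability $1-q+o(1)$. They are never worth more than $4$. So the utility is again at most $3+q+o(1)$.

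The three cases are exhaustive, and they bound the ratio, up to $o(1)$, by
\[
\frac4{10},\qquad\frac1{1+3q}=0.45862\ldots,\qquad\frac{3+q}{7+q}=0.45898\ldots
\]
For one sufficiently large $N$, all three bounds are below $0.459$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:limits}(iii)}

Fix an integer $L\ge2$. For $l=1,\dots,L$, let $n_l=L^{2(L-l)}$ and $\phi_l(z)=\min\{(z-l+1)_+,1\}$. Define
\[
f(x)=\sum_{l=1}^L\min\Big\{1,\ \frac1{n_l}\sum_{z\in x}\phi_l(z)\Big\}.
\]
Each term is a nondecreasing concave function of a sum of nondecreasing functions of the entries, so (C1), (C2) and (C4) hold. Let $k=Ln_1$, and give all items cost $1/k$. An item of type $l$ has value $l$ with probability $n_l/n_1$, and $0$ otherwise. Take $k+1$ items of each type.

A ranking algorithm returns at most $k$ items of a single type $l$, and the expected number of nonzero values among them is at most $Ln_l$. The terms of $f$ with index above $l$ vanish, and term $l$ is at most $1$. Each term with index $l'<l$ has expectation at most $Ln_l/n_{l'}\le1/L$. The utility is therefore at most $2$.

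Now select $n_1$ items of each type, and let $Y_l$ be the number of nonzero values of type $l$. Term $l$ has expectation at least
\[
\E[\min\{1,Y_l/n_l\}]\ge1-\E\big[(1-1/n_l)^{Y_l}\big]=1-(1-1/n_1)^{n_1}\ge1-1/e .
\]
The ratio is thus at most $2/((1-1/e)L)$, which is below $\gamma$ for large $L$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:replication}}

The algorithm of \citet{LVY} scores item $i$ by the utility of $\lfloor1/c_i\rfloor$ independent copies of it. It returns the better of two sets. The first is built by a greedy scan in decreasing order of score. The second is built by the same scan, after moving the first rejected item to the front.

Choose a small $\eta>0$ and an integer $k$ with $4\eta+1/k\le1/1806$. Take $k+1$ items of constant value $1$ and cost $1/k$. For each $j\in\{1,2,6,42\}$, add a lottery of mean $(1-\eta)/j$ and cost $1/(j+1)+\eta$.

Exactly $j$ copies of the lottery with index $j$ fit in the budget, so its replication score is at most $1-\eta$. The constant items have score $1$. Both candidate sets therefore consist of $k$ constant items and have utility $1$.

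Since $\frac12+\frac13+\frac17+\frac1{43}=\frac{1805}{1806}$, the four lotteries and one constant item form a feasible set. As $N\to\infty$ and $\eta\to0$, its utility tends to $1+1+\frac12+\frac16+\frac1{42}=\frac{113}{42}$. \hfill$\square$

\end{document}
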